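\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}

\title{On survival by mass migration under an Allee effect:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Borrello's theorem that a species on $\Z^d$ survives an Allee effect of any strength, provided that it lives in large colonies and migrates in flocks larger than the Allee threshold. The proof uses an explicit monotone construction, two drift inequalities for a pair of sites, and independent oriented percolation. It also covers $d=1$.

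One further drift inequality shows that the condition on the flock size is sharp.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60K35; secondary 82C22.

\noindent\textit{Key words and phrases.} Interacting particle systems, metapopulation models, Allee effect, mass migration, Lyapunov function, oriented percolation.

\section{Introduction}

In a fragmented habitat a species is split into colonies. A colony of bounded size cannot last forever, so the species persists only by founding new ones. The \textit{Allee effect}, an excess of mortality in small populations, is an obstacle to this, because new colonies are small.

Schinazi \cite{Schinazi} studied colonies of at most $N$ individuals on $\Z^d$, $d\ge2$, with no Allee effect, and proved survival for large $N$. Borrello \cite{B} added a threshold $N_A$ at or below which individuals die at a high rate $\phi_A$. If they migrate one at a time (Model II of \cite{B}), a large $\phi_A$ kills the species. If they migrate in flocks of up to $M=N_A+1$ individuals (Model III), then for $d\ge2$ and large $N$ the species survives \textit{however large $\phi_A$ is}. This is \cite[Theorem 5.1]{B}, the result that we prove again here.

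The only earlier proof known to us is the one in \cite{B}. It has three parts, and we replace each by a more elementary one.

First, attractiveness is deduced there from the general criterion of \cite{B2}, which extends \cite{GS} and rests on a long coupling construction. A later generalization \cite{GLS} uses network flows. We need no criterion: the migration clocks can be labeled so that each acts by an increasing map.

Second, the colonization of a neighboring site is obtained there in four stages, which count visits to $N-M+1$, visits to $N$, migrations and successful migrations. We use instead one piecewise linear function of the two population sizes, whose drift is positive, together with a gambler's ruin bound.

Third, the colonizations are assembled there into a locally dependent random graph \cite{Kuulasmaa}, which requires $d\ge2$. We place pairs of sites along a line and stagger them in time, like bricks in a wall. The bricks are disjoint, so the resulting percolation is independent, and one estimate gives both survival and a nontrivial invariant measure in every dimension.

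The general methods are not new. Comparison with oriented percolation comes from \cite{BD}; see \cite{Durrett}. The closest argument is Lanchier's \cite{Lanchier} for a patch model with sexual reproduction (see also \cite{FL}). He too shows by drift and martingale estimates that two adjacent patches fill up quickly and stay populated, and then uses pairs of patches as blocks. What is specific to the present proof is the labeling \eqref{map}, the function \eqref{G}, and the reduction to independent bricks which the labeling permits.

In Section \ref{tools} we fix the terminology and state the classical facts that we use. In Section \ref{large} we define the model and state the main theorem. In Section \ref{small} we state the converse for small flocks. All proofs are in Section \ref{proofs}; they use no result of \cite{B} or \cite{B2}.

\section{Background and tools}\label{tools}

The state space is $\Omega=\{0,\dots,N\}^{\Z^d}$, ordered site by site. We write $|\eta|=\sum_x\eta(x)$, and $y\sim x$ for nearest neighbors. We denote by $\mathcal L$ the generator of the process $(\eta_t)_{t\ge0}$, and by $(\bar\eta_t)_{t\ge0}$ the process started with $N$ individuals on every site. An invariant measure is \textit{nontrivial} if it is not the point mass on the empty configuration.

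\begin{definition}
The species \textit{survives} if $\PP(|\eta_t|\ge1\text{ for all }t)>0$. It \textit{becomes extinct} from a finite $\eta_0$ if this probability is zero. It becomes extinct from an infinite $\eta_0$ if, almost surely, every finite set of sites is empty from some time on.
\end{definition}

We use Harris' \textit{graphical construction}; see \cite[Section 2]{Durrett} or \cite[Chapter 4]{Swart}. Attach to each site, in a translation invariant way, finitely many independent Poisson clocks. Attach to each clock a map of $\Omega$ which involves only that site and its neighbors. Applying the maps when their clocks ring constructs the corresponding Feller process from all initial states at once, and each $\eta_t(x)$ is determined by finitely many rings. If the law of such a process converges as $t\to\infty$, the limit is invariant \cite[Proposition I.1.8]{Liggett}.

For a finite Markov chain $(\xi_t)$ with generator $\Q$, a function $g$ and a bounded stopping time $\sigma$, \textit{Dynkin's formula} reads
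\begin{equation}\label{dynkin}
\E g(\xi_\sigma)=g(\xi_0)+\E\int_0^\sigma \Q g(\xi_s)\,ds .
\end{equation}
We call $\Q g$ the \textit{drift} of $g$.

In \textit{oriented site percolation}, the points of $\mathcal N=\{(i,n)\in\Z\times\Z_+: i+n\text{ even}\}$ are open independently with probability $p$. An open path is a sequence of open points with steps $(i,n)\to(i\pm1,n+1)$. Let $\theta(p)$ be the probability that an infinite open path starts at $(0,0)$. Then $\theta(p)>0$ for $p>3/4$ \cite{Liggett95}. Any constant less than $1$, such as the one given by a contour argument, would serve as well. We use the following standard consequence.

\begin{lemma}\label{perc}
For every even $n$, an open path joins $(0,0)$ to $(0,n)$ with probability at least $\theta(p)^2/4$.
\end{lemma}

\section{Large flocks: Survival for any Allee effect}\label{large}

We recall Model III of \cite{B}. Its parameters are integers $0\le N_A\le N$ and $1\le M\le N$, and real numbers $\lambda>0$, $\phi>0$ and $\phi_A>1$. Put
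\[
K=N-M,\qquad \mu(n)=n\bigl(\phi_A\I_{\{n\le N_A\}}+\phi\I_{\{n>N_A\}}\bigr).
\]
If $y\sim x$ and $(\eta(x),\eta(y))=(a,b)$, the transitions are
\begin{equation}\label{rates}
\begin{aligned}
a&\to a+1 &&\text{at rate } a\I_{\{a<N\}},\\
a&\to a-1 &&\text{at rate } \mu(a),\\
(a,b)&\to(a-k,b+k) &&\text{at rate } \frac{\lambda}{2d}\I_{\{a-k\ge K,\ b+k\le N\}},\quad 1\le k\le M.
\end{aligned}
\end{equation}
Note that emigration occurs only from a site with more than $K$ individuals, and leaves at least $K$ behind.

\begin{proposition}\label{mono}
The process has a graphical construction in which all maps are increasing. Consequently it is attractive, and the law of $\bar\eta_t$ converges to an invariant measure $\bar\nu$.
\end{proposition}

\begin{theorem}\label{main}
Let $d\ge1$, $\lambda>0$ and $N_A\ge0$.
\begin{itemize}
\item[\textup{(i)}] Let $\phi<1$ and $M>N_A$. There is $N_c=N_c(d,\phi,\lambda,N_A,M)$ such that, for all $N>N_c$ and all $\phi_A<\infty$, the species survives from every $\eta_0$ with $|\eta_0|\ge1$, and $\bar\nu$ is nontrivial. In fact, each initially occupied site has a positive probability of being occupied at arbitrarily large times.
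\item[\textup{(ii)}] Let $N$, $M$ and $\phi_A>1$ be arbitrary. If $\phi\ge1$, the species becomes extinct from every finite $\eta_0$. If $\phi>1$, it becomes extinct from every $\eta_0$.
\end{itemize}
\end{theorem}

\begin{remark}
Taking $d\ge2$ and $M=N_A+1$ gives \cite[Theorem 5.1]{B}. Taking also $N_A=0$ gives \cite[Theorem 3.1]{B}, on the model without Allee effect.
\end{remark}

\section{Small flocks: Extinction for a strong Allee effect}\label{small}

The hypothesis $M>N_A$ cannot be weakened. The next result is not needed for Theorem~\ref{main}.

\begin{theorem}\label{converse}
Let $d\ge1$, $\lambda>0$, $\phi>0$ and $1\le M\le N_A\le N$. For all sufficiently large $\phi_A$, the species becomes extinct from every $\eta_0$.
\end{theorem}

For $M=1$ this is the extinction of Model II under a strong Allee effect, obtained in \cite[Theorem 4.1]{B} by a block construction. We only need to give a suitable weight to each population size, a device in the spirit of the $u$-criterion used in \cite{B2,Chen}.

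\section{Proofs}\label{proofs}

\subsection{Proof of Lemma \ref{perc}}

By left--right symmetry, with probability at least $\theta(p)/2$ an open path joins $(0,0)$ to some $(i,n)$ with $i\ge0$. By reflection in time, with the same probability an open path joins some $(j,0)$ with $j\ge0$ to $(0,n)$. Increasing events are positively correlated under a product measure \cite{Harris}, so both paths exist with probability at least $\theta(p)^2/4$. The difference of their positions is even, changes by at most $2$ per step, and goes from $-j\le0$ to $i\ge0$. Hence the paths meet, and together they join $(0,0)$ to $(0,n)$.\qed

\subsection{Proof of Proposition \ref{mono}}

Attach the following clocks to a site $x$. For $1\le n<N$, a clock of rate $n$ adds an individual at $x$ if $\eta(x)=n$. For $1\le n\le N$, a clock of rate $\mu(n)$ removes one if $\eta(x)=n$. These maps are increasing. For $y\sim x$ and $0\le j<M$, a clock of rate $\lambda/(2d)$ acts on $(a,b)=(\eta(x),\eta(y))$ by
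\begin{equation}\label{map}
(a,b)\mapsto(a-k_j,\,b+k_j),\qquad k_j=\bigl(\min\{a-K,\,N-b\}-j\bigr)^+ .
\end{equation}
The minimum $r$ in \eqref{map} is at most $M$. So the nonzero $k_j$ are the integers $1\le k\le r$, each taken once, and these are exactly the flock sizes allowed in \eqref{rates}. Raising $a$ by one raises $k_j$ by $0$ or $1$, and raising $b$ by one lowers $k_j$ by $0$ or $1$. In both cases neither $a-k_j$ nor $b+k_j$ decreases. Thus \eqref{map} is increasing, and the construction preserves the order.

Since $\bar\eta_s\le\bar\eta_0$, the Markov property gives $\E g(\bar\eta_{s+t})\le\E g(\bar\eta_t)$ for every increasing local function $g$. Such functions span the local functions, so the law of $\bar\eta_t$ converges, and the limit is invariant.\qed

\subsection{Proof of Theorem \ref{main}(i)}

Put
\[
L=\lfloor N/2\rfloor,\qquad T=N^3,\qquad c=\max\Bigl\{\frac{2d}{\lambda},\frac1{1-\phi}\Bigr\},
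\]
and let $N$ be so large that
\begin{equation}\label{Nlarge}
N_A<L<K\qquad\text{and}\qquad(1-\phi)K\ge\lambda M^2 .
\end{equation}

For neighbors $x,y$, the \textit{pair process} $(X_t,Y_t)$ gives the populations at $x$ and $y$ when we use only the clocks attached to these two sites and keep all other sites empty, erasing every individual that leaves the pair. It is a finite Markov chain. Its generator $\Q$ is the same for all pairs and is symmetric in the two sites.

If $(X_t,Y_t)\le(\eta_t(x),\eta_t(y))$ at some time, the same holds at all later times. Indeed, a clock of $x$ or $y$ applies one increasing map to two ordered configurations, erasing lowers the smaller one, and the other clocks can only raise $\eta_t(x)$ and $\eta_t(y)$.

\medskip
(I) \textit{A colony soon fills its neighbor, unless it collapses.} Above the Allee threshold a colony grows on average except when it is full, and a full colony can send out a viable flock. We weight the second site so that this gain pays for the loss at the first.

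\begin{lemma}\label{fill}
Let $\tau=\inf\{t: X_t\le N_A\text{ or }Y_t\ge K\}$. From any initial state,
\[
\E\tau\le\frac{(1+c)N^2}{1-\phi}.
\]
\end{lemma}

\begin{proof}
Let
\begin{equation}\label{G}
G(a,b)=a+cN(b-N_A)^+ ,
\end{equation}
and consider a state with $a>N_A$ and $b<K$. Emigrations from the first site have total rate at most $\lambda M$ and size at most $M$. By \eqref{Nlarge}, the drift of $a$ is therefore at least
\[
(1-\phi)a-\lambda M^2\I_{\{a>K\}}-N\I_{\{a=N\}}\ \ge\ 1-\phi-N\I_{\{a=N\}} .
\]
The drift of $(b-N_A)^+$ is at least $c^{-1}\I_{\{a=N\}}$. Indeed, the second site has no emigration, so if $b>N_A$ this drift is at least $(1-\phi)b\ge1/c$. If $b\le N_A$, then $(b-N_A)^+$ cannot decrease. When moreover $a=N$, a flock of $M>N_A$ individuals arrives at rate $\lambda/(2d)\ge1/c$ and raises it by at least one.

Hence $\Q G\ge1-\phi$ before $\tau$. As $0\le G\le(1+c)N^2$, formula \eqref{dynkin} gives $(1-\phi)\E(\tau\wedge t)\le(1+c)N^2$. Let $t\to\infty$.
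\end{proof}

(II) \textit{A large colony rarely collapses.}

\begin{lemma}\label{stay}
Let $Z$ be either $X$ or $Y$, and let $N_A\le\ell<m\le K$ be integers. From any initial state with $Z_0\ge m$,
\[
\PP(Z_t\le\ell\text{ for some }t\le T)\le(1+NT)\,\phi^{m-\ell}.
\]
\end{lemma}

\begin{proof}
Let $u(n)=\phi^{\min\{n,m\}}$. Emigration does not change $u(Z)$, because $m\le K$, and immigration cannot increase it. When $Z=n$ with $\ell<n<m$, births and deaths contribute
\[
n(\phi^{n+1}-\phi^n)+\phi n(\phi^{n-1}-\phi^n)=0
\]
to its drift. They contribute $m(1-\phi)\phi^m$ when $n=m$, and nothing when $n>m$. So the drift is at most $N\phi^m$ before $\sigma=\inf\{t:Z_t\le\ell\}$, and \eqref{dynkin} gives
\[
\phi^\ell\,\PP(\sigma\le T)\le\E u(Z_{\sigma\wedge T})\le(1+NT)\phi^m.\qedhere
\]
\end{proof}

Now start the pair process from $(L,0)$ and consider three events:
\begin{itemize}
\item[(a)] $\tau>T$;
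\item[(b)] $X_t\le N_A$ for some $t\le T$;
\item[(c)] one of the coordinates falls to $L$ within time $T$ of its first entrance into $[K,N]$.
\end{itemize}
If (a) and (b) fail, then $Y$ enters $[K,N]$ by time $T$. So does $X$, since the empty second site receives its first individuals at a moment when $X>K$. If (c) fails as well, both coordinates exceed $L$ at time $T$. We bound (a) by Lemma \ref{fill} and Markov's inequality, (b) by Lemma \ref{stay}, and (c) by Lemma \ref{stay} and the strong Markov property. This gives
\begin{equation}\label{brick}
\PP(X_T<L\text{ or }Y_T<L)\le\varepsilon_N:=\frac{1+c}{(1-\phi)N}+(1+N^4)\bigl(\phi^{L-N_A}+2\phi^{K-L}\bigr).
\end{equation}
Since $\varepsilon_N\to0$, we can choose $N_c$ such that \eqref{Nlarge} holds and $\varepsilon_N<1/8$ for all $N>N_c$. \textit{Neither condition involves $\phi_A$.} Fix $N>N_c$.

\medskip
(III) \textit{Comparison with independent percolation.} Identify $i\in\Z$ with the site $(i,0,\dots,0)$. To $(i,n)\in\mathcal N$ associate the brick $\{i,i+1\}\times(nT,(n+1)T]$. Run the pair process on $\{i,i+1\}$ through this time interval, once from $(L,0)$ and once from $(0,L)$. Call $(i,n)$ open if both runs end with both coordinates at least $L$. Different bricks use disjoint parts of the Poisson processes. So the points of $\mathcal N$ are open independently, with a common probability $p\ge1-2\varepsilon_N>3/4$, by \eqref{brick}.

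If $\eta$ has at least $L$ individuals on one site of an open brick when the brick begins, then it has at least $L$ on both sites when the brick ends, because it dominates one of the two runs. Each of the bricks $(i\pm1,n+1)$ shares a site with the brick $(i,n)$, so this property passes along open paths. By Lemma \ref{perc}, whenever $\eta_0(0)\ge L$,
\begin{equation}\label{return}
\PP\bigl(\eta_{(n+1)T}(0)\ge L\bigr)\ge\theta(p)^2/4>0\qquad\text{for all even }n.
\end{equation}
Applied to $\bar\eta$, this gives $\bar\nu(\eta(0)\ge L)>0$, so $\bar\nu$ is nontrivial.

Also, infinitely many of the events in \eqref{return} occur with probability at least $\theta(p)^2/4$, by Fatou's lemma. Finally, let $\eta_0$ have an occupied site, which we may take to be the origin. The pair process can go from $(1,0)$ to $(L,0)$ by births, so $\PP(\eta_1(0)\ge L)>0$. By the Markov property at time $1$, the origin is occupied at arbitrarily large times with positive probability. As the empty configuration is absorbing, the species survives.\qed

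\subsection{Proof of Theorem \ref{main}(ii)}

Let $\phi\ge1$ and $|\eta_0|<\infty$. Migrations conserve $|\eta_t|$, which goes up by one at rate at most $|\eta_t|$ and down by one at rate at least $|\eta_t|$. So it keeps jumping while it is positive, and each jump is downward with conditional probability at least $1/2$. By comparison with simple symmetric random walk, it reaches $0$ almost surely.

For infinite configurations we use the following observation.

\begin{lemma}\label{local}
If $\int_0^\infty\PP(\bar\eta_t(0)>0)\,dt<\infty$, then from any $\eta_0$, almost surely, every site is empty from some time on.
\end{lemma}

\begin{proof}
The downward jumps of $\bar\eta_t(0)$ occur at a bounded rate, and only while $\bar\eta_t(0)>0$. Their expected number is thus finite, so $\bar\eta_t(0)$ is eventually constant. The constant is $0$, since the origin is occupied for a finite total time. We conclude by translation invariance and $\eta_t\le\bar\eta_t$.
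\end{proof}

Let $\phi>1$ and $v(t)=\E\bar\eta_t(0)$. As in \cite{B}, the mean immigration and emigration at the origin cancel by translation invariance, so $v'\le-(\min\{\phi,\phi_A\}-1)v$. Thus $\PP(\bar\eta_t(0)>0)\le v(t)$ decays exponentially, and Lemma \ref{local} applies.\qed

\subsection{Proof of Theorem \ref{converse}}

Put $R=N+\lambda M$. Define positive numbers $\Delta_N,\dots,\Delta_1$, in this order, and a weight $f$ by
\[
\mu(n)\Delta_n=1+R\sum_{m=n+1}^N\Delta_m,\qquad f(n)=\sum_{m=1}^n\Delta_m,\qquad f(0)=0 .
\]
For $n>N_A$, the number $\Delta_n$ does not depend on $\phi_A$. For $n\le N_A$, downward induction shows that $\Delta_n\to0$ as $\phi_A\to\infty$. Since $M\le N_A$, we have $\lambda Mf(M)\le1/2$ for all large $\phi_A$. Fix such a $\phi_A$, and let $f_x(\eta)=f(\eta(x))$.

If $\eta(x)=n\ge1$, births and immigrations at $x$ have total rate at most $R$, and emigrations lower $f_x$. Hence $\mathcal Lf_x\le R(f(N)-f(n))-\mu(n)\Delta_n=-1$. If $\eta(x)=0$, each occupied neighbor sends flocks to $x$ at total rate at most $\lambda M/(2d)$, and each flock raises $f_x$ by at most $f(M)$. In both cases
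\begin{equation}\label{weight}
\mathcal Lf_x(\eta)\le-\I_{\{\eta(x)>0\}}+\frac1{4d}\sum_{y\sim x}\I_{\{\eta(y)>0\}} .
\end{equation}
Take expectations in \eqref{weight} and integrate in time. For $\bar\eta$, translation invariance gives
\[
\int_0^\infty\PP(\bar\eta_t(0)>0)\,dt\le2f(N),
\]
and Lemma \ref{local} applies. For finite $\eta_0$ we sum over $x$, which is allowed on bounded time intervals because $\E|\eta_t|\le e^t|\eta_0|$. We obtain
\[
\E\int_0^\infty\#\{x:\eta_t(x)>0\}\,dt\le2\sum_xf(\eta_0(x))<\infty ,
\]
so the extinction time has finite mean.\qed

\end{document}
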